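\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LTL}{\textsl{LTL}}
\newcommand{\FO}{\mathrm{FO}(<)}
\newcommand{\FOE}{\mathrm{FO}(<,\equiv)}
\newcommand{\FOM}{\mathrm{FO}(<,\mathrm{MOD})}
\newcommand{\MFO}{\mathrm{MFO}(<)}
\newcommand{\ExpSpace}{\textup{\textsc{ExpSpace}}}
\newcommand{\TwoExpSpace}{\textup{\textsc{2ExpSpace}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\lang}{\mathcal L}
\newcommand{\M}{\mathfrak M}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\tem}{\mathsf{tem}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\out}{\mathsf{out}}
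\newcommand{\nF}{{\bigcirc}_{F}}
\newcommand{\nP}{{\bigcirc}_{P}}
\newcommand{\dF}{\Diamond_{F}}
\newcommand{\dP}{\Diamond_{P}}
\newcommand{\U}{\mathbin{\mathcal U}}
\newcommand{\Si}{\mathbin{\mathcal S}}
\newcommand{\avec}[1]{\boldsymbol{#1}}

\title{First-Order Rewritability of Positive Queries in\\
Linear Temporal Logic: A Classification of All Ontologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artale et al.\ found two syntactic classes of Horn ontologies in linear temporal
logic \LTL{} for which every positive ontology-mediated query is first-order
rewritable, and raised the problem of classifying single ontologies. We solve this
problem for arbitrary \LTL{} ontologies over $(\Z,<)$ and the target languages
$\FO$, $\FOE$ and $\FOM$. All positive queries mediated by an ontology are
rewritable into one of these languages iff countermodels can be defined in it,
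independently of the query, with a bounded number of time points as parameters.
Deciding this property is \TwoExpSpace-complete, one exponential above the known
complexity of deciding rewritability of a single query. For Horn ontologies, it is
enough to test the atomic queries.
\end{abstract}

\section{Introduction}

An ontology-mediated query (OMQ) consists of an ontology $\TO$ and a query. Its
certain answers over a data instance are those that hold in every model of $\TO$
and the data. If they can be computed by evaluating a fixed first-order formula
over the data alone, then the OMQ is called first-order rewritable. An ontology is
usually written before the queries are known, so its designer would like to be sure
that \emph{all} queries of a natural kind will be rewritable.

For timestamped data and ontologies in linear temporal logic \LTL, such guarantees
were given by Artale, Kontchakov, Kovtunova, Ryzhikov, Wolter and
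Zakharyaschev~\cite{AKKRWZ}. Their main theorem on expressive queries
\cite[Theorem~C]{AKKRWZ} covers all quasi-positive formulas of monadic first-order
logic $\MFO$, and in particular all positive \LTL-formulas. These queries are
$\FO$-rewritable if the ontology is Horn and uses only box operators. They are
rewritable into $\FOE$, which has predicates $t\equiv 0\pmod n$, if the ontology
consists of binary Horn clauses. Every other clausal fragment of~\cite{AKKRWZ} not
contained in these two has an $\mathrm{NC}^1$-hard positive OMQ. To go further, one
has to classify single ontologies, a problem raised in the conclusions
of~\cite{AKKRWZ} together with that of classifying single OMQs. The latter was
solved by Kurucz, Ryzhikov, Savateev and Zakharyaschev~\cite{KRSZ}. They proved that
it is \ExpSpace-complete to decide whether a given OMQ is rewritable into $\FO$,
into $\FOE$, or into the extension $\FOM$ of $\FO$ by modular counting quantifiers.
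Their algorithm treats one query at a time, and so does not settle the former
problem, which is the subject of this article.

Three ontologies, none of them Horn, show what can happen:
\begin{gather*}
\TO_1=\{A\to\dF B\},\qquad \TO_2=\{A\to B\lor C\},\\
\TO_3=\{\dF\dP(A\land B)\lor(A\land\nF B)\lor(B\land\nF A)\}.
\end{gather*}
A minimal model of $\TO_1$ adds at most one $B$ to the data. A first-order variable
can range over its position, and so all positive queries are $\FO$-rewritable. In
$\TO_2$, every occurrence of $A$ requires an independent choice, and a positive
query can use these choices to guess the run of an automaton. In a model of $\TO_3$,
either $A$ and $B$ hold together somewhere or they alternate. As the meeting point
can be placed far from the data, atomic queries return only what the data says. Yet
the query $A\lor\dF\dP(A\land B)$ over $\{A(0),D(m)\}$ returns the even numbers in
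$[0,m]$, and so it is not $\FO$-rewritable.

Throughout, $\lang$ stands for one of $\FO$, $\FOE$ and $\FOM$. Informally, an
ontology is \emph{$\lang$-materialisable} if, whenever a quasi-positive query has a
countermodel, it has one whose restriction to the active domain of the data is
defined by $\lang$-formulas with time points as parameters. The formulas come from a
finite list that depends only on the ontology (Definition~\ref{def:mat}). We prove
that this is the only possible reason for all positive queries to be rewritable.

\medskip\noindent\textbf{Theorem A.}
\emph{For every \LTL{} ontology $\TO$, the following are equivalent:
\begin{itemize}\itemsep0pt
\item[(i)] all OMQs with $\TO$ and a quasi-positive $\MFO$-query are
$\lang$-rewritable;
\item[(ii)] all OMQs with $\TO$ and a query built from atomic concepts by $\land$,
$\lor$, $\nF$, $\nP$, $\dF$ and $\dP$ are $\lang$-rewritable;
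\item[(iii)] $\TO$ is $\lang$-materialisable.
\end{itemize}}

The answers to an OMQ form a regular language~\cite{AKKRWZ}. A regular language is
in $\mathrm{AC}^0$ iff it is $\FOE$-definable. It is in $\mathrm{ACC}^0$ if it is
$\FOM$-definable, and $\mathrm{NC}^1$-complete otherwise
\cite{Barrington,BCST,Straubing}. So Theorem~A gives the classification in
Table~\ref{tab}. The ontologies $\TO_1$, $\TO_3$ and $\TO_2$ belong to its first,
second and fourth rows, respectively. Our second result is that the classification
is effective, and it determines the cost.

\begin{table}[t]\centering
\begin{tabular}{lll}\toprule
$\TO$ is materialisable in & but not in & data complexity of positive OMQs with $\TO$\\\midrule
$\FO$ & & all in $\mathrm{AC}^0$\\
$\FOE$ & $\FO$ & all in $\mathrm{AC}^0$\\
$\FOM$ & $\FOE$ & all in $\mathrm{ACC}^0$, some not in $\mathrm{AC}^0$\\
 & $\FOM$ & all in $\mathrm{NC}^1$, some $\mathrm{NC}^1$-complete\\\bottomrule
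\end{tabular}
\caption{The four classes of \LTL{} ontologies.}\label{tab}
\end{table}

\medskip\noindent\textbf{Theorem B.}
\emph{For each of the three languages $\lang$, deciding whether a given \LTL{}
ontology satisfies the conditions of Theorem~A is \TwoExpSpace-complete.}

\medskip
By $\TO_3$, atomic queries cannot replace those in~(ii). For Horn ontologies they
can, and the conclusion extends to all monotone queries.

\medskip\noindent\textbf{Theorem C.}
\emph{Let $\TO$ be a Horn ontology. If $(\TO,A)$ is $\lang$-rewritable for every
atomic concept $A$ of $\TO$, then so is every OMQ with $\TO$ and a monotone
$\MFO$-query. For Horn ontologies, the problem in Theorem~B is in \ExpSpace.}

\medskip
Combined with the results of~\cite{AKKRWZ} on atomic queries, Theorem~C gives back
the two guarantees quoted above. As in~\cite{AKKRWZ}, data and queries may use any
atomic concepts, whether or not they occur in the ontology. We allow arbitrary
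\LTL-formulas as axioms, and the lower bound in Theorem~B uses axioms that are not
clauses.

Section~\ref{sec:prelim} contains the definitions and proves Theorem~C.
Section~\ref{sec:finite} treats the analogue of our problem for finite words, and
Section~\ref{sec:tails} transfers the outcome to $\Z$, proving Theorem~A. The upper
and lower bounds of Theorem~B are established in Sections~\ref{sec:upper}
and~\ref{sec:lower}.

\subsection{Related Work}

The classification of single ontologies by quantifying over all queries is due to
Lutz and Wolter~\cite{LW}, who carried it out for description logics. We borrow the
term `materialisable' from them. Their notion asks for one model that serves all
queries, whereas ours allows a definable family of polynomial size. For temporal
ontologies, the closest results are those of~\cite{AKKRWZ,KRSZ} described above. The
syntactic approach was extended to temporal description logics in~\cite{AKKRWZ2}.

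Cadilhac, Carton and Paperman~\cite{CCP} showed how to decide whether a rational
\emph{function} preserves aperiodic or solvable languages under inverse images. We
face a similar question for the \emph{relation} between data and minimal models,
with only positive tests available. The forks of Section~\ref{sec:finite} are the
pattern by which Weber and Seidl~\cite{WS} characterise exponential ambiguity.
Describing a run by the positions where it changes its strongly connected component
is an idea used by Droste and Gastin~\cite{DG}; see also~\cite{GLN}. Games for
positive formulas come from Stolboushkin~\cite{Stol} and Kuperberg~\cite{Kup}, and
$\TO_3$ is modelled on a language from~\cite{Kup}. Our rankings adapt those of
Kupferman and Vardi~\cite{KV}. The automaton in our lower bound follows
Kozen~\cite{Kozen} and Cho and Huynh~\cite{CH}, with the projective groups used
in~\cite{KRSZ}. Its encoding in an ontology resembles the saturation technique of
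Eiter and Gottlob~\cite{EG}.

\section{Ontologies, Queries and Materialisability}\label{sec:prelim}

\subsection{Ontology-Mediated Queries}

We use the framework of~\cite{AKKRWZ}. \emph{Temporal concepts} are formed from
atomic concepts by the Boolean connectives and the operators $\nF,\dF,\Box_F,\U$ and
$\nP,\dP,\Box_P,\Si$, under the strict semantics over $(\Z,<)$. We write
$\dF^+\varkappa$ for $\varkappa\lor\dF\varkappa$. An \emph{ontology} $\TO$ is a
finite set of temporal concepts, and its \emph{models} are the interpretations in
which they hold everywhere. The set of its atomic concepts is $\sig(\TO)$. It is
\emph{Horn} if its axioms have the form $C_1\land\dots\land C_k\to C$ or
$C_1\land\dots\land C_k\to\bot$, where $C$ and the $C_i$ are atomic concepts
prefixed by any number of $\nF,\nP,\Box_F,\Box_P$.

A \emph{data instance} $\A$ is a finite set of facts $A(\ell)$, $\ell\in\Z$. Its
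\emph{active domain} $\tem(\A)$ is the least interval containing its timestamps. We
assume that this interval starts at $0$ and has at least two points, and write
$\mathfrak S_\A$ for $\A$ viewed as an ordered structure on $\tem(\A)$. An OMQ is a
pair $(\TO,\psi(\avec t))$, where $\psi$ is an $\MFO$-formula, that is, a first-order
formula with atoms $A(t)$, $t<t'$ and $t=t'$. A tuple $\avec\ell$ in $\tem(\A)$ is a
\emph{certain answer} if $\psi(\avec\ell)$ holds in all models of $(\TO,\A)$. The OMQ
is \emph{$\lang$-rewritable} if one $\lang$-formula defines the certain answers in
every $\mathfrak S_\A$.

A formula is \emph{monotone} if it stays true when atomic concepts are enlarged. It
is \emph{quasi-positive} if it is built by $\land,\lor,\exists,\forall$ from atoms
and negated order and equality atoms; up to equivalence, this is the class defined
in~\cite{AKKRWZ}. Temporal concepts without negation are called \emph{positive} and
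are regarded as quasi-positive formulas with one free variable.

\subsection{Words, Groups and Games}

We view data instances and interpretations as finite and bi-infinite words whose
letters are sets of atomic concepts. For words on the same positions, $u\le v$ means
letterwise inclusion. Each $\lang$ is closed under relativisation to intervals and
under substitution of formulas, possibly with parameters, for unary atoms. The
$\lang$-definable languages are closed under quotients and under inverse images of
morphisms, provided in the case of $\FOE$ that all letters are mapped to words of
the same length.

A family $(u_g)_{g\in G}$ of nonempty words, indexed by a nontrivial finite group
$G$, is \emph{$\lang$-admissible} if the $u_g$ have the same length in the case
$\lang=\FOE$, and $G$ is perfect (equal to its commutator subgroup) in the case
$\lang=\FOM$. There is no further condition for $\FO$. We denote the identity of $G$
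by $e$. For a word $\gamma=g_1\dots g_n$ over the alphabet $G$, we put
$u_\gamma=u_{g_1}\cdots u_{g_n}$ and write $[\gamma]$ for its product in $G$. An
\emph{$\lang$-obstruction} for a morphism $\eta$ from words to a finite monoid is an
$\lang$-admissible family such that $G$ is a group in this monoid and $\eta(u_g)=g$.
Since a finite group is non-solvable iff it has a nontrivial perfect subgroup, the
classical characterisations of the three logics read as follows.

\begin{theorem}[see \cite{BCST,Straubing}]\label{th:alg}
If $\eta$ has no $\lang$-obstruction, then all languages recognised by $\eta$ are
$\lang$-definable. Every $\lang$-definable language is regular, and its syntactic
morphism has no $\lang$-obstruction.
\end{theorem}

\begin{lemma}\label{lem:sep}
Let $(u_g)_{g\in G}$ be $\lang$-admissible, $g_0\in G\setminus\{e\}$, and let
$\alpha,\beta$ be words. Suppose that, for all $\gamma\in G^+$, a language $D$
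contains $\alpha u_\gamma\beta$ if $[\gamma]=e$, and does not contain it if
$[\gamma]=g_0$. Then $D$ is not $\lang$-definable.
\end{lemma}
\begin{proof}
Otherwise $\{\gamma\mid\alpha u_\gamma\beta\in D\}$ is $\lang$-definable. Let $\mu$
be its syntactic morphism. Choose $t\ge1$ such that the pairs
$(\mu(\gamma),[\gamma])$ with $|\gamma|=t$ form a semigroup. This finite semigroup
projects onto $G$, and so contains a group $G'$ that projects onto $G$. By
Theorem~\ref{th:alg}, the first projection of $G'$ is trivial or, for $\FOM$,
solvable. In the latter case its kernel contains the last term of the derived series
of $G'$, and $G$ is perfect. So in all cases the kernel projects onto $G$. Hence two
words with products $e$ and $g_0$ have the same $\mu$-image, a contradiction.
\end{proof}

For finite or infinite words, $w\equiv_k w'$ means agreement on all sentences of
quantifier rank at most $k$. We write $w\preceq_k w'$ if Duplicator wins the variant
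of the $k$-round Ehrenfeucht--Fra\"iss\'e game in which the letter at each chosen
position of $w$ only has to be \emph{included} in the letter at the matching
position of $w'$ \cite{Stol,Kup}. By the usual arguments, $\preceq_k$ is a preorder,
contains $\le$ and $\equiv_k$, and is compatible with finite and infinite
concatenation. Moreover, let $\psi$ be quasi-positive of rank at most $k$, and let
$\avec\ell$ be positions of a finite word $v$. If $x\preceq_k x'$ are left-infinite,
$y\preceq_k y'$ are right-infinite and $v\le v'$, then
\begin{equation}\label{eq:pres}
xvy\models\psi(\avec\ell)\quad\text{implies}\quad x'v'y'\models\psi(\avec\ell).
\end{equation}

\begin{remark}\label{rem:mono}
It is stated in~\cite[Section~9]{AKKRWZ} that every monotone formula is equivalent
over $\Z$ to a quasi-positive one. We do not use this statement, as it is
contradicted by a later result of Kuperberg~\cite{Kup}: there is a monotone
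$\FO$-definable language of finite words that is not upward closed under any
$\preceq_k$. The formula saying that the factor from $t$ to $t'$ belongs to this
language is monotone. By padding words with empty letters, one sees that it has no
quasi-positive equivalent.
\end{remark}

\subsection{Materialisability}

\begin{definition}\label{def:mat}
An \emph{$\lang$-scheme} is a family $\Theta=(\theta_A(t,\avec z))_{A\in\sig(\TO)}$
of $\lang$-formulas. A model $\M$ of $(\TO,\A)$ \emph{follows} $\Theta$ if there is a
tuple $\avec n$ in $\tem(\A)$ such that
\[
i\in A^{\M}\quad\text{iff}\quad\mathfrak S_\A\models\theta_A(i,\avec n),
\qquad\text{for all }A\in\sig(\TO)\text{ and }i\in\tem(\A).
\]
We call $\TO$ \emph{$\lang$-materialisable} if there is a finite set of
$\lang$-schemes with the following property, for all quasi-positive $\psi$, all $\A$
and all $\avec\ell$ in $\tem(\A)$: if some model of $(\TO,\A)$ refutes
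$\psi(\avec\ell)$, then so does a model that follows one of the schemes. We call
$\TO$ \emph{strongly $\lang$-materialisable} if there is a finite set of
$\lang$-schemes such that, for all $\A$, every model of $(\TO,\A)$ lies above a model
that follows one of them.
\end{definition}

Clearly, the second property implies the first.

\begin{lemma}\label{lem:mat}
If $\TO$ is $\lang$-materialisable, then $(\TO,\psi)$ is $\lang$-rewritable for all
quasi-positive $\psi$. If $\TO$ is strongly $\lang$-materialisable, this holds for
all monotone $\psi$.
\end{lemma}
\begin{proof}
Consider the following property of a finite word $v$ with distinguished positions
$\avec\ell$: some bi-infinite word $xvy$ is a model of $\TO$ refuting
$\psi(\avec\ell)$. It is invariant under $\equiv_k$ for large $k$, and so is defined
by an $\FO$-formula $\chi(\avec t)$. As $\psi$ is monotone, the atomic concepts
outside $\sig(\TO)$ can be shrunk in any countermodel to their extensions in the
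data. So the tuples that are not certain answers are defined by
\[
\bigvee_\Theta\exists\avec z\,\Bigl(\chi_\Theta(\avec t,\avec z)\land
\bigwedge_{A\in\sig(\TO)}\forall s\,\bigl(A(s)\to\theta_A(s,\avec z)\bigr)\Bigr),
\]
where $\chi_\Theta$ is $\chi$ with $\theta_A$ substituted for each $A\in\sig(\TO)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
A Horn ontology and a data instance consistent with it have a least
model~\cite[Section~7]{AKKRWZ}. This model follows the scheme, without parameters,
formed by the rewritings of the $(\TO,A)$. So Lemma~\ref{lem:mat} applies. The
rewritability of each $(\TO,A)$ can be decided in \ExpSpace~\cite{KRSZ}.
\end{proof}

\begin{example}
The ontology $\TO_1$ is strongly $\FO$-materialisable. The ontology $\TO_3$ is
strongly $\FOE$-materialisable: the schemes describe the two alternating words, and
the data with $A\land B$ added at no more than one point. Over $m$ consecutive
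occurrences of $A$, the ontology $\TO_2$ has $2^m$ minimal models. Each of them is,
on the active domain, the only countermodel to some positive query. Finitely many
schemes yield polynomially many words, so $\TO_2$ is not $\lang$-materialisable.

The non-Horn ontology about journal submissions in \cite[axioms (1)--(6)]{AKKRWZ} is
strongly $\FO$-materialisable too. Given a model, delete \emph{Revise} and
\emph{Notification} at those points of the active domain where \emph{Revise} holds
but the data has neither. Every such point is followed by a notification that is not
deleted, so the result is a model. It is determined on the active domain by the data
and the other four concepts, each of which holds at most once. Hence all monotone
queries are $\FO$-rewritable for this ontology.
\end{example}

\section{Finite Words: Minimal Words, Forks and Groups}\label{sec:finite}

Let $\Sigma=2^{\sig(\TO)}$, and let $L\subseteq\Sigma^*$ be a regular language. Denote
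by $\Min_L(u)$ the set of minimal elements of $\{v\in L\mid v\ge u\}$. Writing $u|v$
for the word over $\Sigma\times\Sigma$ with \emph{input} $u$ and \emph{output} $v$,
put
\[
M_L=\{\,u|v\ :\ v\in\Min_L(u)\,\}.
\]
If $L$ has an NFA with $n$ states, then $M_L$ has a partial DFA with at most $4^n$
states. It checks $u\le v$ and stores the states reached by $v$ and those reached by
the words $v'$ with $u\le v'<v$. Let $\mathfrak D_L$ be the minimal partial DFA for
$M_L$; all its states lie on accepting paths. Let $\In(r,r')$ be the set of inputs of
its paths from $r$ to $r'$. A \emph{fork} is a pair of paths from a state to itself
with the same input and different outputs. As $\mathfrak D_L$ is deterministic, in
the absence of forks a path inside a strongly connected component is determined by
its endpoints and its input.

We call $L$ \emph{$\lang$-tame} if $\mathfrak D_L$ has no fork and all the languages
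$\In(r,r')$ are $\lang$-definable.

\begin{lemma}\label{lem:schemes}
If $L$ is $\lang$-tame, then there are finitely many $\lang$-schemes such that, for
every nonempty $u$, each $v\in\Min_L(u)$ is defined over $u$ by one of them with
suitable parameters.
\end{lemma}
\begin{proof}
In the run on $u|v$, select the first transition, the last one, and those that change
the strongly connected component. Let these be $f_1,\dots,f_j$, at positions
$z_1<\dots<z_j$. There are finitely many possible sequences $f_1,\dots,f_j$, and we
take one scheme for each. The formula $\theta_A(t,\avec z)$ says that, for some $i$,
one of the following holds:
\begin{itemize}\itemsep0pt
\item[--] $t=z_i$ and the output of $f_i$ contains $A$;
\item[--] $z_i<t<z_{i+1}$, and some transition $r\to r'$ has the letter at $t$ as its
input and $A$ in its output, the factor of $u$ strictly between $z_i$ and $t$ is in
$\In(\text{target of }f_i,\,r)$, and the factor strictly between $t$ and $z_{i+1}$ is
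in $\In(r',\,\text{source of }f_{i+1})$.
\end{itemize}
This defines $v$, since the path between $f_i$ and $f_{i+1}$ is determined by its
input.
\end{proof}

We next describe what positive queries can test. A \emph{window} is a nonempty set
$W\subseteq\Sigma^l$, for some $l\ge1$. Fix finitely many windows. A \emph{marked
word} is a word $u\in\Sigma^*$ whose positions may carry some of these windows as
marks. A \emph{witness} for it is a word $v\in L$ with $v\ge u$ such that, whenever a
position is marked by $W\subseteq\Sigma^l$, the factor of $v$ of length $l$ starting
there exists and lies below a member of $W$. The marked words that have a witness
form a \emph{window language over $L$}. Note that, if there is a witness, then there
is one in $\Min_L(u)$.

\begin{theorem}\label{th:finite}
If all window languages over $L$ are $\lang$-definable, then $L$ is $\lang$-tame.
\end{theorem}
\begin{proof}
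Whenever we fix a state lying on a cycle, $\alpha_1|\alpha_2$ denotes a nonempty word
leading to it from the initial state, and $\beta_1|\beta_2$ a word accepted from it.

\smallskip\emph{Step 1: there is no fork.}
Otherwise, by concatenating three loops of a fork, we obtain five loops at one state
with the same input $u$ and distinct outputs $v_1,\dots,v_5$. All the words
\begin{equation}\label{eq:fork}
\alpha_2v_{i_0}v_{i_1}\cdots v_{i_n}\beta_2
\end{equation}
belong to $\Min_L(\alpha_1u^{n+1}\beta_1)$. In particular, the $v_i$ are pairwise
incomparable. Let the alternating group $A_5$ act on $\{1,\dots,5\}$. Given
$g_1,\dots,g_n\in A_5$, number the copies of $u$ in $\alpha_1u^{n+1}\beta_1$ from $0$
to $n$. Mark the first position of the word by $\{\alpha_2v_1\}$, the start of copy
$j-1$ by $\{v_iv_{ig_j}\mid1\le i\le5\}$ for $1\le j\le n$, and the start of copy $n$
by $\{v_1\beta_2\}$. A witness lies below a word~\eqref{eq:fork}, and so is equal to
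it by minimality. The marks then say that $i_0=1$, $i_j=i_{j-1}g_j$ and $i_n=1$. Thus
a witness exists iff $g_1\cdots g_n$ fixes $1$, contrary to Lemma~\ref{lem:sep}.

\smallskip\emph{Step 2: $M_L$ is $\lang$-definable.}
The language $B=\{u|w:u\le v\le w\text{ for some }v\in L\}$ is $\lang$-definable,
since $w$ can be represented by marks $\{a\}$, $a\in\Sigma$. Now $u|v\in M_L$ iff
$u|v\in B$ and $u|v'\notin B$ for every $v'$ obtained from $v$ by deleting one atomic
concept at one position. This is expressible by substitution, with the position as a
parameter.

\smallskip\emph{Step 3: a group action.}
Suppose some $\In(r,r')$ is not $\lang$-definable. It is recognised by the morphism
$\eta(u)=\{(r,r')\mid u\in\In(r,r')\}$ into the monoid of binary relations on states.
So $\eta$ has an $\lang$-obstruction $(u_g)_{g\in G}$. Let $E=\{r\mid(r,r)\in e\}$.
For $r\in E$ and $g\in G$, the equality $e=gg^{-1}$ gives a state $rg$ with
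$(r,rg)\in g$ and $(rg,r)\in g^{-1}$. It is unique because there is no fork, and it is
in $E$ because $g^{-1}g=e$. By uniqueness, $re=r$ and $(rg)h=r(gh)$. So $G$ acts
on~$E$.

The action is faithful. Indeed, suppose $g$ fixes $E$ pointwise, and let
$(s,s')\in e$. As $e=e^N$ for arbitrarily large $N$, the pigeonhole principle gives
$r\in E$ with $(s,r),(r,s')\in e$. Then $(s,s')\in ege=g$. Hence
$e\subseteq g\subseteq g^2\subseteq\dots\subseteq e$, and $g=e$.

For $r\in E$ and $\gamma\in G^*$, let $o(r,\gamma)$ be the output of the unique path
from $r$ to $r[\gamma]$ with input $u_\gamma$. Define a preorder on $E$ by
\[
r\sqsubseteq r'\quad\text{iff}\quad o(r,\gamma)\le o(r',\gamma)\text{ for all }\gamma\in G^*,
\]
and let $\approx$ and $\sqsubset$ be its equivalence and its strict part. All three
are $G$-invariant. Comparable states in one orbit are equivalent, because
$r\sqsubseteq rg$ gives $r\sqsubseteq rg\sqsubseteq rg^2\sqsubseteq\dots\sqsubseteq r$.
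For each pair $r\not\sqsubseteq r'$, take a word showing this and extend it to a word
with product $e$. Concatenating these words and the letter $e$, we obtain
$\tau\in G^+$ such that $[\tau]=e$ and
\begin{equation}\label{eq:test}
o(r,\tau)\le o(r',\tau)\quad\text{iff}\quad r\sqsubseteq r'.
\end{equation}
Choose $r_*$ minimal among the states of $E$ that are not fixed by $G$, and let
$\Omega$ be its orbit. By invariance,
\begin{equation}\label{eq:fixed}
\text{if $s\sqsubset r$ for some $r\in\Omega$, then $s$ is fixed by $G$.}
\end{equation}
Take $\alpha_1|\alpha_2$ and $\beta_1|\beta_2$ for the state $r_*$.

Suppose first that all states of $\Omega$ are equivalent. Then $v_g=o(r,g)$ does not
depend on $r\in\Omega$, and $u_g|v_g$ takes $r$ to $rg$. Pick $g_0$ with
$r_*g_0\ne r_*$. As $\mathfrak D_L$ is minimal, some word is accepted from exactly one
of these two states. So Lemma~\ref{lem:sep} applies to $M_L$ or to its complement,
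contrary to Step~2. We may therefore fix $g_0$ with $r_*g_0\not\approx r_*$.

\smallskip\emph{Step 4: a window language that detects the action.}
Let $\sigma=\tau^c$, where $c$ is the number of states of $\mathfrak D_L$. For
$g_1,\dots,g_n\in G$, consider the word
\[
u=\alpha_1\,u_\sigma\,u_{g_1}\,u_\sigma\cdots u_{g_n}\,u_\sigma\,\beta_1,
\]
with the copies of $u_\sigma$ numbered from $0$ to $n$. Mark its first position by
$\{\alpha_2\,o(r_*,\sigma)\}$, the start of copy $j-1$ by
$\{o(r,\sigma g_j\sigma)\mid r\in\Omega\}$ for $1\le j\le n$, and the start of copy
$n$ by $\{o(r_*,\sigma)\,\beta_2\}$. If $g_1\cdots g_n=e$, then
$\alpha_2\,o(r_*,\sigma g_1\sigma\dots g_n\sigma)\,\beta_2$ is a witness. We show that
the existence of a witness implies $r_*g_1\cdots g_n\approx r_*$. In particular, there
is none if the product is $g_0$, which contradicts Lemma~\ref{lem:sep} and completes
the proof.

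Let $v\in\Min_L(u)$ be a witness. The marks provide $a_j,b_j\in\Omega$, for
$0\le j\le n$, such that
\begin{equation}\label{eq:ab}
a_0=r_*,\qquad a_j=b_{j-1}g_j\ \ (1\le j\le n),\qquad b_n=r_*,
\end{equation}
and the following bounds hold. Over copy $j$, the word $v$ is below both
$o(a_j,\tau)^c$ and $o(b_j,\tau)^c$. Over $u_{g_j}$, it is below $o(b_{j-1},g_j)$.
Over $\alpha_1$ and $\beta_1$, it is below $\alpha_2$ and $\beta_2$.

The accepting run on $u|v$ visits some state $s_j$ at two of the $c+1$ boundaries of
the factors $u_\tau$ in copy $j$. Then $s_j\in E$ and, as there is no fork, the output
between the two visits is a power of $o(s_j,\tau)$. By~\eqref{eq:test},
$s_j\sqsubseteq a_j$ and $s_j\sqsubseteq b_j$. Call $j$ \emph{loose} if
$s_j\sqsubset a_j$. If $j$ is not loose, then $a_j\sqsubseteq s_j\sqsubseteq b_j$, and
so $a_j\approx b_j$. In view of~\eqref{eq:ab}, it remains to prove that no index is
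loose.

Suppose $j_0$ is loose. Replacing the $a_j$ and $b_j$ by equivalent states of $\Omega$
does not change the bounds. In this way we can make $a_j=b_j$ for all non-loose $j$
while keeping~\eqref{eq:ab}: proceed from $a_0$ up to $a_{j_0}$, and from $b_n$ down
to $b_{j_0}$. For each loose $j$, choose $h_j\in G$ with $a_jh_j=b_j$.
By~\eqref{eq:fixed}, $u_{h_j}|o(s_j,h_j)$ labels a loop at $s_j$. Insert this loop into
the run at the second of the two visits to $s_j$. The result is an accepted word
$u'|v'$, where $u'=\alpha_1u_\gamma\beta_1$ and $r_*[\gamma]=r_*$. So both $v'$ and
$v''=\alpha_2\,o(r_*,\gamma)\,\beta_2$ belong to $\Min_L(u')$.

At the boundaries in copy $j$, the run on $u'|v''$ is in $a_j$ before the insertion
and in $b_j$ after it; if there is no insertion, it is in $a_j=b_j$. The bounds and
$o(s_j,h_j)\le o(a_j,h_j)$ therefore give $v'\le v''$. Just before the insertion in
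copy $j_0$, the two words contain $o(s_{j_0},\tau)$ and $o(a_{j_0},\tau)$, which
differ by~\eqref{eq:test}. Thus $v'<v''$, contrary to the minimality of $v''$.
\end{proof}

\section{From Finite Words to $\Z$: Lassos and Closed Sets}\label{sec:tails}

Marks can only be placed in the active domain. Outside it, a positive query cannot in
general force a countermodel to stay below a given periodic word, because it may lose
track of the phase. We first determine what a query can force there.

A \emph{lasso} is a pair $(y,z)$ of finite words with $z$ nonempty; it represents
$yz^\omega$. A word $w\in\Sigma^\omega$ is \emph{$K$-close} to $(y,z)$, for $K\ge1$, if
\begin{itemize}\itemsep0pt
\item[--] its prefix of length $|y|+K$ is below the corresponding prefix of
$yz^\omega$, and
\item[--] each of its factors of length $K$ that starts at a position $\ge|y|$ is
below some factor of $z^\omega$.
\end{itemize}
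Let $Z$ be the periodic extension of $z^\omega$ to $\Z$. A finite word $t$ \emph{fits
at} $i$ if $t\le Z[i,i+|t|)$; this depends only on $i$ modulo $|z|$. A $2N$-close word
has a decomposition
\begin{equation}\label{eq:blocks}
w=w_0t_0t_1\cdots,\qquad w_0\le y,\quad |t_j|=N,\quad
t_jt_{j+1}\text{ fits at some }i_j,\quad i_0=0.
\end{equation}

\begin{lemma}\label{lem:close}
For every lasso $(y,z)$ and every $k$, there is $K$ such that $w\preceq_k yz^\omega$
for all words $w$ that are $K$-close to $(y,z)$.
\end{lemma}
\begin{proof}
Let $p=|z|$, $N_0=1$ and $N_{h+1}=2N_h+p$. We claim that
\begin{equation}\label{eq:slip}
\text{if $t$ fits at $i$ and at $j-|t|$, and $\min(|t|,j-i)\ge N_h$, then }
t\preceq_h Z[i,j).
\end{equation}
This is trivial for $h=0$. For $h+1$, let Spoiler choose a position in either word,
with $d$ positions to its left. If $d<N_h+p$, Duplicator takes the position of the
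other word with $d$ positions to its left. Failing that, if there are fewer than
$N_h+p$ positions to the right, she copies this number. Otherwise she takes the
position with $d'$ positions to its left, where $d'\equiv d\pmod p$ and
$N_h\le d'<N_h+p$. In each case the chosen letters are related by inclusion. Each of
the two remaining pairs of intervals is either related by $\le$ or satisfies the
hypothesis of~\eqref{eq:slip} for $h$. The claim follows.

Now put $N=N_k$ and $K=2N$. In~\eqref{eq:blocks}, choose the $i_j$ so that
$i_{j+1}\ge i_j+N$. Then $t_0\le Z[0,N)$. The word $t_{j+1}$ fits at $i_j+N$ and at
$i_{j+1}$, and so $t_{j+1}\preceq_k Z[i_j+N,i_{j+1}+N)$. Concatenation gives
$w\preceq_k yz^\omega$.
\end{proof}

The standard tableau construction~\cite{VW}, applied in both directions of time, gives
an automaton $\mathfrak B$ over $\Sigma$ with a set $Q$ of $2^{O(|\TO|)}$ states and
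sets $F^-,F^+\subseteq Q$ such that the models of $\TO$ are the labels of the
bi-infinite paths that visit $F^-$ infinitely often to the left and $F^+$ infinitely
often to the right. Let $Y(q)$ be the set of right-infinite words accepted from $q$
under the B\"uchi condition $F^+$. For $P,S\subseteq Q$, let $L_{P,S}$ be the set of
labels of finite paths from $P$ to $S$.

\begin{definition}\label{def:closed}
A set $S\subseteq Q$ is \emph{right-closed} if every $q\in S$ satisfies the following
condition:
\begin{itemize}
\item[$(\dagger)$] there are a lasso $(y,z)$ with $yz^\omega\in Y(q)$ and a number $K$
such that no word $K$-close to $(y,z)$ is accepted from a state outside $S$.
\end{itemize}
\emph{Left-closed} sets are defined in the same way, with the direction of time
reversed.
\end{definition}

The next theorem contains Theorem~A.

\begin{theorem}\label{th:main}
Each of conditions \textup{(i)--(iii)} of Theorem~A is equivalent to
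\begin{itemize}
\item[(iv)] $L_{P,S}$ is $\lang$-tame for all left-closed $P$ and right-closed $S$.
\end{itemize}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:mat} gives (iii) $\Rightarrow$ (i), and (i) $\Rightarrow$ (ii) is
trivial.

\smallskip
(ii) $\Rightarrow$ (iv). By Theorem~\ref{th:finite}, it suffices to define in $\lang$
the window language over $L_{P,S}$ given by any windows $W_1,\dots,W_m$. For a window
$W\subseteq\Sigma^l$, let
\[
\out(W)=\bigwedge_{a_0\dots a_{l-1}\in W}\ \bigvee_{j<l}\
\bigvee_{A\in\sig(\TO)\setminus a_j}\nF^{\,j}A,
\]
where an empty disjunction is replaced by a fresh atomic concept that we never put in
the data. As long as that concept is empty, $\out(W)$ is false at a point iff the
factor starting there is below a member of $W$. For $q\in S$, take $(y,z)$ and $K$
from $(\dagger)$. Let $y'$ be the prefix of $yz^\omega$ of length $|y|+K$, let $V$ be
the set of factors of $z^\omega$ of length $K$, and put
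\[
\chi^+_q=\out(\{y'\})\lor\nF^{|y|}\dF^+\out(V).
\]
This concept is false at a point iff the suffix starting there is $K$-close to
$(y,z)$. Define $\chi^-_p$, for $p\in P$, symmetrically. With fresh atomic concepts
$D,D_1,\dots,D_m$, set
\[
\varkappa_{p,q}=\nP\chi^-_p\ \lor\ \dF^+(D\land\nF\chi^+_q)\ \lor\
\bigvee_{i=1}^m\dF^+\bigl(D_i\land\out(W_i)\bigr).
\]
Let $u$ be a marked word of length at least two in which no window extends beyond the
end. Turn it into a data instance by writing $D_i$ for the mark $W_i$, adding $D$ at
the last position and a dummy concept at the first. We claim that $u$ has a witness
iff, for some $p\in P$ and $q\in S$, the point $0$ is not a certain answer to
$(\TO,\varkappa_{p,q})$.

If a witness labels a path from $p\in P$ to $q\in S$, extend it by the lasso words
chosen for $p$ and $q$, and interpret the fresh concepts as in the data. This gives a
countermodel. Conversely, in any countermodel the part $v$ on the active domain
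respects the marks, and the two tails are close to the chosen lassos. By $(\dagger)$
and its mirror image, an accepting path for the countermodel enters $v$ in $P$ and
leaves it in $S$. So $v$ is a witness. The claim and (ii) give an $\lang$-definition
of the window language, since the restrictions on $u$ are $\FO$-definable and the
excluded words with a witness are finite in number.

\smallskip
(iv) $\Rightarrow$ (iii). Take the schemes provided by Lemma~\ref{lem:schemes} for all
the languages in~(iv). Let $\psi$ be quasi-positive of rank $k$, and let $\M$ be a model
of $(\TO,\A)$ refuting $\psi(\avec\ell)$. Let $u$ and $w^-vw^+$ be the restrictions of
$\A$ and $\M$ to $\sig(\TO)$, with $v$ on the active domain. Put
\[
S=\{\,q\in Q\mid w\preceq_k w^+\text{ for some }w\in Y(q)\,\}.
\]
We show that $S$ is right-closed. The set $\{w\mid w\preceq_k w^+\}$ is a union of
$\equiv_k$-classes, and so is $\omega$-regular. Hence, for $q\in S$, its intersection
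with $Y(q)$ contains a word $yz^\omega$. With $K$ from Lemma~\ref{lem:close}, every
word $w$ that is $K$-close to $(y,z)$ satisfies $w\preceq_k yz^\omega\preceq_k w^+$. So
it can only be accepted from states in $S$.

Define a left-closed set $P$ from $w^-$ in the same way. Then $v\in L_{P,S}$, and we
can take $v'\le v$ in $\Min_{L_{P,S}}(u)$. By the definition of $P$ and $S$, there is a
model $x^-v'x^+$ of $\TO$ with $x^-\preceq_k w^-$ and $x^+\preceq_k w^+$. Interpret the
concepts outside $\sig(\TO)$ as in $\A$. The resulting model of $(\TO,\A)$ follows one
of the schemes, and it refutes $\psi(\avec\ell)$ by~\eqref{eq:pres}.
\end{proof}

\section{Deciding Materialisability: Rankings and Good Cycles}\label{sec:upper}

To test condition (iv), we have to decide $(\dagger)$. The difficulty is that a word
close to a lasso can change its phase along any long stretch that fits at two phases.
So the unknown word $z^\omega$ has to be compared with all of its shifts. We first
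express $(\dagger)$ as the existence of a certain cycle in a finite graph, and then
show that only boundedly many shifts need to be examined.

Fix $q\in S\subseteq Q$, and let $n=|Q|$ and $I=Q\setminus S$. Write
$s\Rightarrow_a s'$ if $\mathfrak B$ has a transition from $s$ to $s'$ on some letter
included in $a$. A \emph{ranking} is a map $\rho\colon Q\to\{0,\dots,2n+1\}$ whose
values on $F^+$ are even or equal to $2n+1$. The graph $H$ has the vertices
$(r,\rho)$, where $r\in Q$ and $\rho$ is a ranking. It has an edge labelled $a$ from
$(r,\rho)$ to $(r',\rho')$ if $\mathfrak B$ has a transition from $r$ to $r'$ on $a$
and
\[
\rho'(s')\le\rho(s)\quad\text{whenever}\quad s\Rightarrow_a s'.
\]
A vertex $(r,\rho)$ is \emph{initial} if $r=q$ and $\rho(s)\le2n$ for all $s\in I$. It
is \emph{accepting} if $r\in F^+$.

Consider two paths of length $l$ in $H$, with letters $a_i$ and $a'_i$ $(i<l)$ and
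rankings $\rho_i$ and $\rho'_i$ $(i\le l)$. We call them \emph{separated} if every
sequence $s_0,\dots,s_l$ with $s_i\Rightarrow_{a_i\cap a'_i}s_{i+1}$ for all $i<l$ has
an index $i$ at which $\rho_i(s_i)$ and $\rho'_i(s_i)$ are equal and odd. This relation
is symmetric, and is preserved when both paths are extended by the same number of
edges on the left or on the right. A path \emph{covers} $d\ge0$ if it has two separated
subpaths whose starting positions differ by $d$. A \emph{cycle} is a nonempty closed
path, not necessarily simple. It is \emph{good} if its bi-infinite repetition covers
every $d\ge0$. For a cycle of length $p$, it suffices to check $d\le p/2$, by
periodicity and symmetry.

\begin{lemma}\label{lem:rank}
Condition $(\dagger)$ holds iff $H$ has a good cycle that contains an accepting vertex
and is reachable from an initial one.
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Let $z$ be the label of the cycle, and $y$ the label of a path leading
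to it from an initial vertex. Then $yz^\omega\in Y(q)$. As there are finitely many
shifts modulo $|z|$, there is $N\ge1$ such that any two subpaths of length $N$ of the
repeated cycle are separated. Suppose a $2N$-close word $w$, decomposed as
in~\eqref{eq:blocks}, has an accepting run from $I$. Placing $t_jt_{j+1}$ on the cycle
at $i_j$ assigns non-increasing ranks to the states of the run along $t_jt_{j+1}$. For
$j=0$, this assignment extends backwards along $w_0$ and starts with a rank $\le2n$.
Along $t_{j+1}$, the assignments for $j$ and $j+1$ come from separated paths, so at
some point they give the same odd rank. Switch from the former to the latter at this
point. We obtain a non-increasing sequence of ranks $\le 2n$ along the whole run. It is
odd infinitely often, and it is even at each visit to $F^+$, which is impossible.

$(\Rightarrow)$ Take $(y,z)$ and $K$ from $(\dagger)$, and let $p=|z|$. Let $a_i$ be the
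letters of $yz$, and regard position $|y|$ as the successor of the last position.
Define a graph on the pairs $(s,i)$ of a state and a position. It has a \emph{step}
from $(s,i)$ to $(s',i')$ if $s\Rightarrow_{a_i}s'$ and $i'$ is the successor of $i$.
For $i,j\ge|y|$, it has a \emph{jump} from $(s,i)$ to $(s,j)$ if $\mathfrak B$ has a
cycle at $s$ whose label $t$ has length divisible by $p$ and fits at both $i-|y|$ and
$j-|y|$. Jumps are symmetric, and their endpoints lie on cycles of steps.

No cycle through a state of $F^+$ is reachable from $I\times\{0\}$. Otherwise take an
infinite path from $I\times\{0\}$ that visits $F^+$ infinitely often. Replace each step
by the letter of a transition justifying it, and each jump by $t^K$. This gives a word
accepted from $I$. Each of its factors of length $K$ lies within a stretch formed by a
maximal, possibly empty, sequence of steps and the adjacent words $t^K$. The first
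stretch has length at least $|y|+K$ and is below a prefix of $yz^\omega$. Every other
stretch is below a factor of $z^\omega$. So the word is $K$-close, contrary
to~$(\dagger)$.

Call a strongly connected component of this graph \emph{cyclic} if it contains a cycle.
It then contains a cycle of steps, and so a pair $(s,|y|)$. Hence there are at most $n$
cyclic components. Let $h(s,i)$ be the largest number of cyclic components met by a
path starting at $(s,i)$. Put $\rho_i(s)=2n+1$ if $(s,i)$ is not reachable from
$I\times\{0\}$. Otherwise put $\rho_i(s)=2h(s,i)-1$ if $(s,i)$ is in a cyclic component,
and $\rho_i(s)=2h(s,i)$ if it is not. The $\rho_i$ are rankings, ranks do not increase
along steps, and the endpoints of a jump have the same odd rank.

Combine these rankings with an ultimately periodic accepting run on $yz^\omega$ from
$q$ whose period is a multiple of $p$. This gives a path in $H$ from an initial vertex
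to a cycle with an accepting vertex. Any two subpaths of length $np$ of the repeated
cycle are separated. Indeed, a sequence $s_0,\dots,s_{np}$ as in the definition repeats
a state at two indices divisible by $p$. This yields a jump between the two positions
being compared, so the two ranks there are equal and odd.
\end{proof}

The next lemma says that the shifts can be dealt with one at a time.

\begin{lemma}\label{lem:generic}
Let $C$ be a strongly connected component of $H$ with at least one edge, and let
$x\in C$. There is a number $d_0$, given by a fixed polynomial in $|C|$ and $2^n$, such
that the following are equivalent:
\begin{itemize}\itemsep0pt
\item[(a)] there is a good cycle through $x$;
\item[(b)] every $d<d_0$ is covered by some finite path in $C$.
\end{itemize}
\end{lemma}
\begin{proof}
Clearly, (a) implies (b). Let $\lambda$ be the greatest common divisor of the lengths of
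cycles in $C$. The \emph{class} of a vertex is the length, modulo $\lambda$, of any path
to it from $x$. By Wielandt's bound (see~\cite{BR}), there is $b$, polynomial in $|C|$,
such that any two vertices are joined by a path of each length $\ge b$ that is congruent
modulo $\lambda$ to the difference of their classes. Put $d_0=|C|^22^n+b$, and
assume~(b).

For each $r<\lambda$, since $r<d_0$, there are separated paths $\pi_r,\pi'_r$ such that
the class of the start of $\pi'_r$ exceeds that of the start of $\pi_r$ by $r$.
Separation can be checked while reading the two paths, by storing the set of last states
of those sequences $s_0,\dots,s_i$ that have so far avoided equal odd ranks. The paths
are separated iff this set is empty at the end. Cutting out repetitions of the two
vertices and this set, we may assume that $|\pi_r|\le|C|^22^n$. If $d\ge d_0$ and
$d\equiv r\pmod\lambda$, then $\pi_r$ can be joined to $\pi'_r$ by a path of length
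$d-|\pi_r|$. Thus \emph{every} $d\ge0$ is covered by a finite path in $C$.

We now build three cycles at $x$. The first, $\zeta$, contains each $\pi'_r$, starting
at some position $e_r<|\zeta|$. The second, $\xi$, is laid out on the positions from
$-|\xi|$ to $0$. For each $d<|\zeta|$, it contains a copy of $\pi_r$, where
$r=d\bmod\lambda$, that starts at a position congruent to $e_r-d$ modulo $|\zeta|$. Such
a cycle exists: $\lambda$ divides $|\zeta|$, and the start of $\pi_r$ has class $e_r-r$,
so the copies can be placed far apart and then joined. Now let $d\ge|\xi|$. Shifting the
copy made for $d\bmod|\zeta|$ by $d$ takes its start to a non-negative position congruent
to $e_r$ modulo $|\zeta|$. Hence $\xi\zeta^N$ covers every $d$ with
$|\xi|\le d\le(N-1)|\zeta|$. The third cycle, $\xi'$, contains a path covering $d$ for
each $d<|\xi|$.

The cycle $\xi'\xi\zeta^N$ covers all $d\le(N-1)|\zeta|$. For large $N$, this bound is at
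least half of its length, and so the cycle is good.
\end{proof}

\begin{theorem}\label{th:upper}
The $\lang$-materialisability of \LTL{} ontologies is decidable in \TwoExpSpace.
\end{theorem}
\begin{proof}
As $n=2^{O(|\TO|)}$, the size of $H$ and the number $d_0$ are at most doubly exponential
in $|\TO|$. To check that $d<d_0$ is covered in $C$, guess a path edge by edge, storing
its last $d+1$ edges and one subset of $Q$. By Savitch's theorem and
Lemmas~\ref{lem:rank} and~\ref{lem:generic}, we can therefore list the right-closed sets
in doubly exponential space, and likewise the left-closed ones. For each pair $P,S$,
construct $\mathfrak D_{L_{P,S}}$, which has at most $4^n$ states. Forks are found by
reachability in the product of this automaton with itself. The languages $\In(r,r')$ are
given by NFAs with the same states, and $\lang$-definability of the language of an NFA is
decidable in polynomial space~\cite{KRSZ}. It remains to apply Theorem~\ref{th:main}.
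\end{proof}

\section{\TwoExpSpace-Hardness: Computing with Minimal Models}\label{sec:lower}

The models of an ontology are recognised by an automaton of exponential size. We show
that its \emph{minimal} models can simulate an automaton of doubly exponential size. By
Theorems~\ref{th:main} and~\ref{th:upper}, the following result completes the proof of
Theorem~B.

\begin{theorem}\label{th:lower}
Let $\mathfrak T$ be a deterministic Turing machine working in doubly exponential space.
Given an input $x$, one can construct in polynomial time an ontology $\TO$ that is
strongly $\lang$-materialisable if $\mathfrak T$ does not accept $x$, and has a positive
OMQ that is not $\lang$-rewritable if $\mathfrak T$ accepts $x$.
\end{theorem}

\subsection{An Automaton and a Machine That Simulates It}

Encode the configurations of $\mathfrak T$ on $x$ as words of length
$s=2^{2^{\mathrm{poly}(|x|)}}\ge7$, so that each symbol of the next configuration is
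determined by the three nearest symbols of the current one, and acceptance is shown by
the first symbol. Let $p$ be the least prime with $p\ge s$ and $p\equiv2\pmod5$. By the
prime number theorem for arithmetic progressions, $p=O(s)$.

For $\FO$ and $\FOE$, let $G=\Z_p$ act on $J=\{0,\dots,p-1\}$, with the generator
$i\mapsto i+1$, and call a group \emph{small} if it is trivial. For $\FOM$, let
$G=\mathrm{PSL}_2(p)$ act on the projective line $J=\{0,\dots,p-1,\infty\}$, with the
generators $i\mapsto i+1$ and $i\mapsto-1/i$, and call a group \emph{small} if it is
solvable. In the latter case $G$ is perfect and, as $p\equiv2\pmod5$, all its proper
subgroups are solvable by Dickson's theorem \cite[II.8.27]{Huppert}. So in both cases $G$
is transitive and its proper subgroups are small.

Assign to $i\in J$ the column $i\bmod s$, and to $\infty$ the column $0$. The partial DFA
$\mathfrak C_i$ accepts a word $c_0\$c_1\$\dots\$c_h$ iff all $c_j$ have length $s$, the
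word $c_h$ starts with an accepting symbol, and the column of $i$ is correct. That is, the
symbol in this column of $c_0$ is that of the initial configuration, and the symbol in
this column of $c_{j+1}$ is the one computed from $c_j$. A state of $\mathfrak C_i$ stores
the number of symbols read since the last $\$$, the symbol expected in the column of $i$,
and the symbols of the current $c_j$ seen in column $0$, in the column of $i$ and next to
it. The $\mathfrak C_i$ accept a common word iff $\mathfrak T$ accepts $x$.

Let $\mathfrak E$ be the disjoint union of the $\mathfrak C_i$, with a further letter
$\#_g$ for each generator $g$. This letter takes the accepting states of $\mathfrak C_i$
to the initial state of $\mathfrak C_{ig}$, and is undefined elsewhere. Denote the
alphabet of $\mathfrak E$ by $\Delta$, and the initial state of $\mathfrak C_i$ by $d_i$.

\begin{lemma}\label{lem:small}
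If $\mathfrak T$ does not accept $x$, then, for every set $\Omega$ of states of
$\mathfrak E$, the words that permute $\Omega$ induce a small group of permutations.
\end{lemma}
\begin{proof}
We may assume that $\Omega\ne\emptyset$ and some nonempty word $w$ permutes $\Omega$. Then
$w$ contains $\$$ or some $\#_g$, for otherwise it would increase the symbol count. So the
state reached on $w^2$ from a state of $\mathfrak C_i$ depends only on $i$, and $\Omega$
contains at most one state of each $\mathfrak C_i$. A word acts on the indices $i$ as the
product of the subscripts of its letters $\#_g$. Hence the induced group is a quotient of
the subgroup of $G$ formed by these products, for the words that permute $\Omega$. If this
subgroup is proper, we are done. Otherwise $\Omega$ meets every $\mathfrak C_i$, and some
word $w$ permuting $\Omega$ contains a letter $\#_g$. The factor between two consecutive
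such letters in $w^2$ is then accepted by all the $\mathfrak C_i$, a contradiction.
\end{proof}

The states and transitions of $\mathfrak E$ are computable in exponential space. So we can
write down in polynomial time a deterministic machine $\mathfrak R$ with a tape of $m=2^k$
cells, where $k\ge1$ is polynomial in $|x|$, that receives one \emph{instruction} from
$\Delta\cup\{\mathsf{tick}\}$ at every step and behaves as follows.
\begin{itemize}\itemsep0pt
\item[--] Each state $d$ of $\mathfrak E$ is encoded by a \emph{resting} configuration
$\langle d\rangle$, which ticks do not change. There are also \emph{dead} configurations,
which no instruction changes.
\item[--] From the initial configuration, which has a blank tape between end markers,
ticks lead to $\langle d_0\rangle$.
\item[--] A letter $a\in\Delta$ received in $\langle d\rangle$ starts a computation that,
on further ticks, ends in $\langle da\rangle$, or in a dead configuration if $da$ is
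undefined.
\item[--] A letter of $\Delta$ received in a non-resting configuration gives a dead one.
\end{itemize}
We consider only reachable configurations, and fix $N\ge1$ such that $N$ ticks take each of
them to a resting or dead one. Configurations are written as words of length $m$ over an
alphabet $\Gamma$ of polynomial size. A \emph{local rule} computes each symbol of the next
configuration from the instruction and the at most three nearest symbols.

\begin{lemma}\label{lem:machine}
If $\mathfrak T$ does not accept $x$, then the set of instruction words leading to any
given configuration of $\mathfrak R$ is definable in $\FO$ if $G=\Z_p$, and in $\FOM$
otherwise.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:alg}, it suffices to show that every nontrivial group in the transition
monoid of $\mathfrak R$ is small. Such a group acts faithfully on the set $\Omega$ of
non-dead configurations in the image of its identity. Take a nonempty word that fixes
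$\Omega$ pointwise. Write a high power of it as $w_1w_2$, where either $w_2$ starts with a
letter of $\Delta$ or $w_1$ consists of $N$ ticks. Then $w_1$ maps $\Omega$ bijectively onto
a set $\{\langle d\rangle\mid d\in\Omega'\}$ of resting configurations, and $w_2$ gives the
inverse map. If $w$ permutes $\Omega$, then $w_2ww_1$ with its ticks erased induces the
conjugate permutation of $\Omega'$ in $\mathfrak E$. So Lemma~\ref{lem:small} applies.
\end{proof}

\subsection{The Ontology}

The \emph{input concepts} are $I_\iota$, for
$\iota\in\Delta\cup\{\mathsf{tick},\mathsf{start}\}$, and $C_{j,b}$, for $j<k$ and
$b\in\{0,1\}$. A point has \emph{address} $a<m$, with bits $a_j$, if it carries all the
$C_{j,a_j}$. A \emph{block} is an interval of $m$ points, its \emph{cells}, with addresses
$0,\dots,m-1$ and a common instruction $I_\iota$. The \emph{live} blocks form the least set
that contains the $\mathsf{start}$ blocks and every block immediately following a live one.

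The remaining atomic concepts are $X_{\gamma,j,b}$, for $\gamma\in\Gamma$. Let
\[
X_\gamma=\{X_{\gamma,j,b}\mid j<k,\ b\in\{0,1\}\},\qquad
X_\gamma(a)=\{X_{\gamma,j,a_j}\mid j<k\}.
\]
A point has \emph{value} $\gamma$ if it carries some member of $X_\gamma$. It is a
\emph{pointer to $a$} if its $X$-concepts are exactly $X_\gamma(a)$, for some $\gamma$. A
\emph{fault at $a$} is one of the following:
\begin{itemize}\itemsep0pt
\item[--] a $\mathsf{start}$ block whose cell $a$ has a value different from the
corresponding symbol of the initial configuration of $\mathfrak R$;
\item[--] two adjacent blocks, the second with an instruction $\iota\ne\mathsf{start}$, such
that cell $a$ of the second and those of the cells $a-1,a,a+1$ of the first that exist all
have values, and these values violate the local rule for $\iota$.
\end{itemize}
The ontology $\TO$ says:
\begin{itemize}\itemsep0pt
\item[(O1)] every point carries at most one $I_\iota$ and, for each $j$, at most one
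$C_{j,b}$, and its set of $X$-concepts is empty or of the form $X_\gamma$ or $X_\gamma(a)$;
\item[(O2)] either there is no pointer and all cells of live blocks have values, or there is
exactly one pointer and there is a fault at the address to which it points.
\end{itemize}
Thus $\TO$ does not forbid faults. It makes a faulty model non-minimal, as soon as one of its
values is not given by the data.

These conditions can be written in polynomial size. Let $\mathsf{step}$ say that this point
and the next have the same instruction and addresses $a$ and $a+1$ for some $a<m-1$. Let
$\mathsf{first}$ and $\mathsf{last}$ describe the addresses $0$ and $m-1$, and let
$\mathsf{ptr}$ describe pointers. Then
\begin{align*}
\mathsf{blk}&=\bigl(\mathsf{first}\lor(\mathsf{step}\Si(\mathsf{step}\land\mathsf{first}))\bigr)
\land\bigl(\mathsf{last}\lor(\mathsf{step}\land(\mathsf{step}\U\mathsf{last}))\bigr),\\
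\mathsf{live}&=\mathsf{blk}\land\bigl(I_{\mathsf{start}}\lor
(\mathsf{blk}\Si(\mathsf{blk}\land I_{\mathsf{start}}))\bigr),\\
\mathsf{here}&=\bigwedge\nolimits_{j<k}\bigvee\nolimits_{b}\bigl(C_{j,b}\land
\dF\dP(\mathsf{ptr}\land\textstyle\bigvee_\gamma X_{\gamma,j,b})\bigr)
\end{align*}
describe the cells of blocks, the cells of live blocks and, if the pointer is unique, the
points with the address to which it points. From such a cell, the cell with the same address
in the adjacent block is reached by
$(\mathsf{blk}\land\neg\mathsf{here})\U(\mathsf{blk}\land\mathsf{here}\land\cdots)$. So the
fault in~(O2) is expressed by a disjunction over polynomially many combinations of an
instruction and at most four values.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Suppose $\mathfrak T$ does not accept $x$, and let $\M$ be a model of $(\TO,\A)$. The
\emph{default letter} at a point consists of the input concepts that $\A$ has there, together
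with $X_\gamma$ if $\A$ has a member of $X_\gamma$ there. At every point other than a pointer,
the letter of $\M$ includes the default one.

If $\M$ has a pointer, keep its letters at the pointer and on a fault required by~(O2), and use
default letters elsewhere. This is a model of $(\TO,\A)$ below $\M$. It follows one of finitely
many $\FO$-schemes with at most $2m+1$ parameters.

If $\M$ has no pointer, let $\M'$ consist of the default letters together with the $X$-concepts
that $\M$ has on the live blocks of $\A$. These blocks are live in $\M$, so $\M'$ is a model of
$(\TO,\A)$ below $\M$. There are three cases.
\begin{itemize}\itemsep0pt
\item[--] All letters of $\M'$ are default ones. Then $\M'$ follows a fixed $\FO$-scheme.
\item[--] Some letter is not the default one, and $\M'$ has a fault at some $a$. That letter
contains a set $X_\gamma$, while $\A$ has no $X$-concept at that point. Replacing $X_\gamma$ by
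$X_\gamma(a)$ changes no value and gives a smaller model with a pointer, which was treated
above.
\item[--] $\M'$ has no fault. By induction, each live block carries the configuration that
$\mathfrak R$ reaches on the instructions given since the last $\mathsf{start}$ block. So $\M'$
follows a fixed $\lang$-scheme, obtained by relativising the sentences of
Lemma~\ref{lem:machine} to the first cells of the blocks with those instructions.
\end{itemize}
Thus $\TO$ is strongly $\lang$-materialisable.

Now suppose $\mathfrak T$ accepts $x$, and let $w$ be accepted by all the $\mathfrak C_i$. Write
each $g\in G$ as a nonempty product $h_1\cdots h_l$ of generators. Obtain $w_g$ from
$w\#_{h_1}\cdots w\#_{h_l}$ by inserting $N$ ticks after each letter, and append further ticks
so that all $w_g$ have the same length. Then $w_g$ takes $\langle d_i\rangle$ to
$\langle d_{ig}\rangle$. Let $\varkappa$ say that there is a fault somewhere, or the $m$ points
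ending at the current one have the values $\langle d_0\rangle$. By listing all possible faults,
we can write $\varkappa$ as a positive temporal concept; its size does not matter.

Consider the data instance that consists of a $\mathsf{start}$ block followed by blocks with the
instructions $\mathsf{tick}^Nw_{g_1}\cdots w_{g_n}$, and has no $X$-concepts. Adding the
computation of $\mathfrak R$ as values gives a model without faults. Conversely, a model without
faults has no pointer, and so carries this computation on these blocks. Hence the last point is
a certain answer to $(\TO,\varkappa)$ iff $g_1\cdots g_n$ fixes $0\in J$. By
Lemma~\ref{lem:sep}, $(\TO,\varkappa)$ is not $\lang$-rewritable.
\end{proof}

\section{Conclusions and Future Work}

We have characterised the \LTL{} ontologies for which all positive queries are rewritable into
$\FO$, $\FOE$ or $\FOM$, and shown that recognising them is \TwoExpSpace-complete. The role
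played by the canonical model of a Horn ontology passes, in general, to a definable family of
models with finitely many parameters.

Two questions remain open. First, for ontologies in the clausal form of~\cite{AKKRWZ}, we have
the characterisation and the upper bounds, but no matching lower bound. The usual translation
into clauses does not transfer Theorem~\ref{th:lower}, because its auxiliary concepts become
available to data and queries. Second, by Remark~\ref{rem:mono}, monotone queries are more
expressive than quasi-positive ones. Strong materialisability makes all of them rewritable, so
Theorem~\ref{th:lower} shows that the corresponding decision problem is \TwoExpSpace-hard, and
Theorem~C solves it for Horn ontologies. We do not know whether it is decidable in general.

\end{document}
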